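\documentclass[12pt,a4paper]{amsart}
\usepackage{mathtools,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand\B{\mathcal{B}}
\newcommand\C{\mathcal{C}}
\newcommand\D{\mathcal{D}}
\newcommand\F{\mathcal{F}}
\newcommand\K{\mathcal{K}}
\newcommand\LL{\mathcal{L}}
\newcommand\EX{\mathbb{EX}}
\newcommand\DEF{\mathbb{DEF}}
\newcommand\Ab{\mathrm{Ab}}
\newcommand\Set{\mathrm{Set}}
\newcommand\ev{\mathrm{ev}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\im}{im}
\newcommand\cl[1]{\overline{\langle #1\rangle}}

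\begin{document}

\title{An intrinsic characterization of definable categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize definable categories without reference to an ambient category. For an uncountable regular cardinal $\kappa$, a category is $\kappa$-definable if and only if it is accessible, its products distribute over $\kappa$-directed colimits, and its reduced powers satisfy two exactness conditions. For $\kappa=\aleph_0$ one has to add a zero-dimensionality condition, which in the additive case says that certain lattices are algebraic. The duality between small exact categories and definable categories thus becomes a duality between two axiomatically defined $2$-categories. This answers a question of Kuber and Rosick\'y. We also show that a weakly definable category need not be definable, and that a complete definable category need not be locally finitely presentable.
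\end{abstract}
\maketitle

\section{Introduction}
A duality in categorical logic compares theories with their categories of models, and it is most useful when the categories on both sides can be recognized from their own structure. The Gabriel--Ulmer duality \cite{GU} has this feature, since local finite presentability is a property of the objects and colimits of the category in question. Its counterpart for regular logic is the biequivalence
\begin{equation}\label{RegDual}
\Reg(-,\Set):\EX^{op}\leftrightarrows\DEF:(-)^+ .
\end{equation}
Here $\EX$ consists of the small Barr-exact categories, $\DEF$ consists of the definable categories, and $\LL^+$ is the category of functors $\LL\to\Set$ preserving products and directed colimits. A category is \emph{definable} if it can be fully embedded in a locally finitely presentable category so as to be closed under products, directed colimits and pure subobjects.

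One half of \eqref{RegDual} is a theorem of Makkai \cite{MakInf}, and the additive version is due to Prest and Rajani \cite{PR}. The duality was formulated by Kuber and Rosick\'y \cite[Theorem~3.2.5]{KR}. Lack and Tendas \cite{LT} found a gap in the proof, repaired it, and extended the result to enriched and infinitary settings. In all these versions the semantic side is defined through an embedding. Kuber and Rosick\'y asked for an intrinsic description of it \cite[Question~2.1.6]{KR}; for the additive case they refer to \cite[Ch.~17]{Pre}. They observed that products must distribute over directed colimits, and that this is not enough. We give such a description for every regular cardinal.

\subsection{The characterization}
Fix a regular cardinal $\kappa$. The notion of a $\kappa$-definable category is obtained by using locally $\kappa$-presentable categories, $\kappa$-directed colimits and $\kappa$-pure subobjects in the definition above. Throughout, categories are locally small and \emph{filter} means a proper $\kappa$-complete filter on a set. Our first axiom on a category $\LL$ is the following.
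\begin{itemize}
\item[(D1)] $\LL$ is accessible, it has products and $\kappa$-directed colimits, and products distribute over $\kappa$-directed colimits.
\end{itemize}
No bound is placed on the rank of accessibility. For a filter $\F$ we then have the reduced power $M^\F:=\colim_{S\in\F}M^S$ and the diagonal $d=d_M:M\to M^\F$, both natural in $M$. We call $p:N\to N^\F$ a \emph{reduced idempotent} if $p^\F p=(d_N)^\F p$. A \emph{splitting} of $p$ is a pair $e:M\to N$, $s:N\to M^\F$ with $se=d_M$ and $e^\F s=p$. For the filter on a singleton these are the usual notions.
\begin{itemize}
\item[(D2)] Each $d_M$ is an equalizer of $d_{M^\F},(d_M)^\F:M^\F\rightrightarrows(M^\F)^\F$.
\item[(D3)] Every reduced idempotent splits.
\end{itemize}

The last axiom concerns only $\kappa=\aleph_0$. A \emph{congruence} $\theta$ on an object $A$ is a family of equivalence relations on the sets $\LL(A,M)$ that is stable under postcomposition. It is \emph{clopen} if
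\begin{itemize}
\item two morphisms into a product are equivalent whenever their components are, and
\item two morphisms into a member of a directed diagram that become equivalent in the colimit already become equivalent at some stage.
\end{itemize}
For $f:A\to B$ and $g:A\to M$, write $f\leq_\theta g$ if there are a filter $\F$ and a morphism $h:B\to M^\F$ with $hf\mathrel\theta d_Mg$. Under (D1) this is a preorder, and the associated poset $T(A,\theta)$ is a small complete lattice (Lemma \ref{lattice}). We write $T(A)$ when $\theta$ is equality.
\begin{itemize}
\item[(D4)] For every object $A$:
\begin{itemize}
\item[(a)] any two distinct morphisms $A\to M$ are inequivalent under some clopen congruence;
\item[(b)] the lattice $T(A,\theta)$ is algebraic for every clopen congruence $\theta$.
\end{itemize}
\end{itemize}

\begin{theorem}\label{main}
Let $\LL$ be a category.
\begin{enumerate}
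\item For $\kappa>\aleph_0$, $\LL$ is $\kappa$-definable if and only if it satisfies \textup{(D1)--(D3)}.
\item $\LL$ is definable if and only if it satisfies \textup{(D1)--(D4)} for $\kappa=\aleph_0$.
\end{enumerate}
\end{theorem}

The axioms do not assume that $\LL$ has any $\kappa$-presentable objects, or any functors to $\Set$ preserving products and $\kappa$-directed colimits. The main work is to construct such functors from the distributive law. The resulting form of \eqref{RegDual} is Theorem \ref{duality}.

\subsection{The additive version and sharpness}
For additive categories, (D4) reduces to the requirement that each $T(A)$ be algebraic (Theorem \ref{additive}). Example \ref{fuzzy} shows that this simpler statement is false without additivity. Neither half of (D4) can be dropped, and for uncountable $\kappa$ neither of (D2), (D3) can be dropped. Examples \ref{chain} and \ref{divisible} give negative answers to both of \cite[Questions~2.3.6]{KR}.

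\subsection{Related work}
Distributivity of products over directed colimits was studied in \cite{ARV,ALR}, following the work of Johnstone and Joyal on continuous categories \cite{JJ}. Our starting point, Lemma \ref{reflection}, is the $\kappa$-ary form of \cite[Theorem~2.2.4]{KR}, which rests on \cite{ARV}. Generic elements and compactness arguments for product-preserving functors go back to Makkai \cite{MakInf} and Hu \cite{Hu}. Descent along diagonals into ultrapowers is familiar from the proofs of conceptual completeness \cite{MakStone,Lur}. For the calculus of reduced products in predefinable categories see also \cite{ST}.

Reduced idempotents are modelled on the contractible pairs in Beck's monadicity theorem. The two countable iterations used for $\kappa>\aleph_0$ adapt known devices. One reduces type-definable equivalence relations to countably defined ones \cite{HKP}, and the other shows that dualizable categories are $\aleph_1$-compactly generated \cite{Ef}.

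Our reference for accessible categories is \cite{AR}. The proof of Theorem \ref{main} does not use the duality \eqref{RegDual}.

\section{Reduced powers}
\subsection{Reduced products in predefinable categories}
We use the $\kappa$-ary versions of the terminology of \cite{KR}.
\begin{definitions}
A category with products and $\kappa$-directed colimits is \emph{$\kappa$-predefinable} if, for every family of $\kappa$-directed diagrams $(M_{ij})_{j\in J_i}$, the canonical morphism
\[\colim_{f\in\prod_iJ_i}\prod_iM_{if(i)}\longrightarrow\prod_i\colim_{j\in J_i}M_{ij}\]
is invertible. This is the distributivity in (D1).

A full replete subcategory of a locally $\kappa$-presentable category is \emph{weakly $\kappa$-definable} if it is closed under products and $\kappa$-directed colimits. It is \emph{$\kappa$-definable} if it is also closed under $\kappa$-pure subobjects. The same adjectives apply to categories equivalent to such subcategories.
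\end{definitions}

The $\kappa$-definable subcategories are precisely the injectivity classes determined by morphisms between $\kappa$-presentable objects \cite[Theorem~2.2]{RAB}. Every small-injectivity class in a locally presentable category is accessible \cite[Theorem~4.8]{AR}. Hence $\kappa$-definable categories are accessible.

The reduced product of a family $(M_i)$ along a filter $\F$ is $\prod_\F M_i:=\colim_{S\in\F}\prod_{i\in S}M_i$. The \emph{tail filter} of a $\kappa$-directed poset is generated by the sets $\{i:i\geq j\}$.

For a functor $Y$ to $\Set$ we abbreviate $Y(u)(y)$ to $uy$. If $Y$ preserves products, then elements $y_i\in Y(M_i)$, given for almost all $i$, determine an element $[y_i]\in Y(\prod_\F M_i)$. It is natural in $Y$ and in the $M_i$, and a constant family gives $[y]=dy$. If $Y$ also preserves $\kappa$-directed colimits, this identifies $Y(\prod_\F M_i)$ with $\prod_\F Y(M_i)$.

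\begin{lemma}\label{fubini}
Let $\LL$ be $\kappa$-predefinable and let $\F_i$ be a filter on $J_i$ for each $i\in I$.
\begin{enumerate}
\item For a filter $\F$ on $I$ there are a filter $\F'$ and an isomorphism $\prod_\F M^{\F_i}\cong M^{\F'}$ compatible with the diagonals from $M$.
\item For objects $M_i$ there are a filter $\F'$ and $h:\prod_iM_i^{\F_i}\to(\prod_iM_i)^{\F'}$ with $h\circ\prod_id_{M_i}=d$.
\end{enumerate}
\end{lemma}
\begin{proof}
By distributivity, $\prod_{i\in S}M_i^{\F_i}$ is the colimit of the objects $\prod_{i\in S}M_i^{S_i}$ with $S_i\in\F_i$. For (1), let $\F'$ be generated by the sets $\bigsqcup_{i\in S}S_i$ with $S\in\F$ and $S_i\in\F_i$. For (2), let $\F'$ be generated by the sets $\prod_iS_i$, and use the evident morphisms $\prod_iM_i^{S_i}\to(\prod_iM_i)^{\prod_iS_i}$.
\end{proof}

From now on we regard $\prod_\F M^{\F_i}$ and $(M^\F)^{\F'}$ as reduced powers of $M$. In particular, any two reduced powers of $M$ map to a third one, compatibly with the diagonals.

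\subsection{Purity and reduced idempotents}
Closure under pure subobjects can be detected inside the subcategory.

\begin{pro}\label{purity}
Let $\LL$ be a weakly $\kappa$-definable subcategory of $\K$. Then $\LL$ is $\kappa$-predefinable and satisfies \textup{(D2)}. It satisfies \textup{(D3)} if and only if it is closed in $\K$ under $\kappa$-pure subobjects.
\end{pro}
\begin{proof}
The functors $\K(K,-)$ with $K$ $\kappa$-presentable are jointly conservative and preserve limits and $\kappa$-directed colimits. So distributivity and (D2) can be checked in $\Set$, where the first is standard. For (D2), the map $d$ is injective because $\F$ is proper. If $[x_i]$ is equalized by the two maps, then there is an $i$ such that $x_j=x_i$ for almost all $j$, so $[x_j]_j=dx_i$.

We claim that if $(e,s)$ splits $p:N\to N^\F$ in $\K$, then $e$ is an equalizer of $p$ and $d_N$. We have $pe=e^\F d_M=d_Ne$, and we may again work in $\Set$. The map $e$ is injective because $se$ is. If $px=dx$, then $dx=e^\F sx$, so $x$ lies in the image of $e$. This proves the claim.

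Suppose that $\LL$ is closed under $\kappa$-pure subobjects, and let $p:N\to N^\F$ be a reduced idempotent in $\LL$. Let $e:M\to N$ be the equalizer of $p$ and $d_N$ in $\K$. The functor $(-)^\F$ preserves equalizers in $\K$, so $p=e^\F s$ for some $s$. From $e^\F se=d_Ne=e^\F d_M$ we get $se=d_M$. Now $d_M$ is a $\kappa$-directed colimit of split monomorphisms, hence $\kappa$-pure \cite[Proposition~2.30]{AR}. Thus $e$ is $\kappa$-pure and $M\in\LL$.

Conversely, assume (D3) and let $e:M\to N$ be $\kappa$-pure with $N\in\LL$. Write $e$ as a $\kappa$-directed colimit of morphisms $e_i:M_i\to N_i$ between $\kappa$-presentable objects, with transition maps $n_{ji}:N_j\to N_i$. Purity gives $t_i:N_i\to M$ such that $t_ie_i$ is the colimit map $M_i\to M$. For the tail filter $\F$, the morphisms $[t_in_{ji}]_{i\geq j}:N_j\to M^\F$ are compatible and induce $s:N\to M^\F$ with $se=d_M$. Then $p:=e^\F s$ is a morphism of $\LL$, and
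\[p^\F p=(e^\F se)^\F s=(d_Ne)^\F s=(d_N)^\F p.\]
So $p$ has a splitting in $\LL$. By the claim any two splittings have isomorphic domains, whence $M\in\LL$.
\end{proof}

\begin{cor}\label{independent}
A weakly $\kappa$-definable subcategory of $\K$ is $\kappa$-definable as an abstract category if and only if it is closed in $\K$ under $\kappa$-pure subobjects.
\end{cor}

\section{Product-preserving functors}
\subsection{Closed and open subfunctors}
In this subsection $\LL$ satisfies (D1). Here and below, all $\Set$-valued functors on $\LL$ that we consider, subfunctors included, are understood to preserve products.

For $y\in Y(M)$ let $\langle y\rangle$ be the image of the corresponding map $\LL(M,-)\to Y$. If $\langle r\rangle=Y$ we call $r$ \emph{generic}. Every accessible $Y$ has a generic element. Indeed, choose $\mu$ so that $\LL$ is $\mu$-accessible and $Y$ preserves $\mu$-directed colimits. Let $R$ be the product of the objects $B$ over a representative set of pairs $(B,y)$ with $B$ $\mu$-presentable and $y\in Y(B)$. The element of $Y(R)$ with components $y$ is generic.

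Let $\LL^+$ be the category of functors $\LL\to\Set$ preserving products and $\kappa$-directed colimits. It is closed under pointwise $\kappa$-small limits, images, and quotients by equivalence relations. It is essentially small: if $\LL$ is $\lambda$-accessible with $\lambda\geq\kappa$, then each $X\in\LL^+$ is determined by its restriction to the $\lambda$-presentable objects and has a generic element at one of them.

\begin{definitions}
A subfunctor $U\subseteq Y$ is \emph{closed} if $dy\in U(M^\F)$ implies $y\in U(M)$. It is \emph{clopen} if, for every $\kappa$-directed diagram $(M_i)$, each element of $Y(M_j)$ whose image in $Y(\colim M_i)$ lies in $U$ has its image in some $Y(M_i)$ lying in $U$.

The functor $Y$ is \emph{discrete} if $\colim Y(M_i)\to Y(\colim M_i)$ is injective for all $\kappa$-directed diagrams.
\end{definitions}

We record some direct consequences.
\begin{itemize}
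\item If $U$ is clopen and $[y_i]\in U(\prod_\F M_i)$, then $y_i\in U(M_i)$ for almost all $i$. In particular $U$ is closed.
\item A clopen subfunctor of an accessible functor is accessible. The clopen subfunctors of $X\in\LL^+$ are its subfunctors that belong to $\LL^+$.
\item The accessible discrete functors are, up to isomorphism, the quotients $\LL(A,-)/\theta$ by equivalence relations $\theta$ that are clopen in $\LL(A,-)^2$. For $\kappa=\aleph_0$ these $\theta$ are the clopen congruences of the Introduction.
\item For a subfunctor $P\subseteq Y$, put
\[\overline P(M):=\{y\in Y(M):dy\in P(M^\F)\text{ for some }\F\}.\]
This preserves products by Lemma \ref{fubini}(2) and is closed by Lemma \ref{fubini}(1). So it is the least closed subfunctor containing $P$.
\end{itemize}
We say that $Y$ \emph{has enough clopens} if every $\cl y$ is an intersection of clopen subfunctors of $Y$.

The next lemma takes the place of the compactness theorem.

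\begin{lemma}\label{compact}
Let $(Y_i)_{i\in I}$ be a $\kappa$-codirected diagram with transition maps $\pi_{ij}:Y_i\to Y_j$ for $i\geq j$, and let $Y_\infty$ be its limit, with projections $\pi_i$. Let $\alpha:Y_j\to Y$ be a natural transformation.
\begin{enumerate}
\item $\overline{\im(\alpha\pi_j)}=\bigcap_{i\geq j}\overline{\im(\alpha\pi_{ij})}$.
\item Let $\varphi:Y'\to Y_\infty$ and $x\in Y_\infty(M)$. If $\pi_ix\in\overline{\im(\pi_i\varphi)}$ for all $i$, then $x\in\overline{\im\varphi}$.
\end{enumerate}
If the $Y_i$ are accessible, then moreover:
\begin{enumerate}
\setcounter{enumi}{2}
\item A clopen $U\subseteq Y$ containing $\im(\alpha\pi_j)$ contains $\im(\alpha\pi_{ij})$ for some $i\geq j$.
\item Every $\gamma:Y_\infty\to Z$ with $Z\in\LL^+$ factors through some $\pi_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\F$ be the tail filter. A family $y_i\in Y_i(M_i)$, given for almost all $i$, determines an element $\{y_i\}\in Y_\infty(\prod_\F M_i)$ whose $k$th component is $[\pi_{ik}y_i]_{i\geq k}$.

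(1) Let $w\in Y(M)$ lie in the intersection, and choose $y_i\in Y_i(M^{\F_i})$ with $\alpha\pi_{ij}y_i=dw$. Then $\alpha\pi_j\{y_i\}=dw$ in $Y(\prod_\F M^{\F_i})$. The other inclusion is clear.

(2) Choose $y_i\in Y'(M^{\F_i})$ with $\pi_i\varphi y_i=d\pi_ix$. Then $\pi_k\varphi y_i=d\pi_kx$ for $i\geq k$, so $\varphi[y_i]=dx$.

For the rest, choose generic elements $r_i\in Y_i(R_i)$ and put $r:=\{r_i\}$.

(3) The element $\alpha\pi_jr=[\alpha\pi_{ij}r_i]$ lies in $U$. Hence some $\alpha\pi_{ij}r_i$ lies in $U$, and $r_i$ is generic.

(4) Write $\gamma r=[z_i]$, with $z_i\in Z(R_i)$ for all $i$ in a tail. Consider two conditions on such an $i$:
\begin{itemize}
\item[(i)] $ur_i=vr_i$ implies $uz_i=vz_i$, for all $u,v:R_i\to M$;
\item[(ii)] $ur_i=\pi_iy$ implies $uz_i=\gamma y$, for all $u:R_i\to M$ and $y\in Y_\infty(M)$.
\end{itemize}
If both hold for some $i$, then $ur_i\mapsto uz_i$ is the required transformation $Y_i\to Z$. Otherwise one of the two fails for all $i$ in a cofinal set. We may replace $I$ by this set, because the canonical morphism between the two reduced products carries the equation $\gamma r=[z_i]$ along.

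If (i) fails everywhere, with witnesses $u_i,v_i:R_i\to M_i$, put $u:=\prod_\F u_i$ and $v:=\prod_\F v_i$. Then $ur=vr$, so $[u_iz_i]=[v_iz_i]$. If (ii) fails everywhere, with witnesses $u_i$ and $y_i$, then $ur=\{\pi_iy_i\}=[y_i]$, so $[u_iz_i]=[\gamma y_i]$. Since $Z$ preserves reduced products, either equation holds at almost all $i$, a contradiction.
\end{proof}

\begin{lemma}\label{lattice}
Let $\kappa=\aleph_0$ and let $Y$ be accessible. Every closed subfunctor of $Y$ has the form $\cl y$. Under reverse inclusion the closed subfunctors form a small complete lattice, whose compact elements are the clopen subfunctors. This lattice is therefore algebraic if and only if $Y$ has enough clopens. For $Y=\LL(A,-)/\theta$, with $\theta$ clopen or equality, it is $T(A,\theta)$.
\end{lemma}
\begin{proof}
Let $M=\colim M_i$ be a directed colimit, and let $y_i\in Y(M_i)$ be compatible elements with image $y\in Y(M)$. Lemma \ref{compact}(1), applied to $\LL(M,-)=\lim\LL(M_i,-)$, gives
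\begin{equation}\label{meet}
\cl y=\bigcap_i\cl{y_i}.
\end{equation}
By accessibility every $y$ arises in this way with the $M_i$ taken from a fixed set of objects. So there is only a set of subfunctors $\cl y$. A closed $P$ is the union of those that it contains. Taking a product of their generators, we see that $P$ itself has this form. Intersections of closed subfunctors are closed, so we get a small complete lattice.

Let $U$ be compact and $y\in U$. By \eqref{meet} some $\cl{y_i}$ is contained in $U$, so $U$ is clopen. Conversely, let $U$ be clopen and let $(\cl{w_i})$ be a codirected family whose intersection is contained in $U$. For the tail filter, $[w_i]$ lies in that intersection. Hence some $w_i$ lies in $U$, and $\cl{w_i}\subseteq U$.

Finally, $f\leq_\theta g$ says exactly that the class of $g$ lies in the closed subfunctor generated by the class of $f$.
\end{proof}

\begin{definition}
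A map $\varphi:Y\to Y'$ is \emph{locally surjective} if $\overline{\im\varphi}=Y'$. It is a \emph{local isomorphism} if, in addition, $\varphi y=\varphi y_1$ implies $dy=dy_1$ for some filter.
\end{definition}

\begin{lemma}\label{extend}
Let $\varphi:Y\to Y'$ be a local isomorphism and $Z\in\LL^+$. Every $\alpha:Y\to Z$ extends uniquely along $\varphi$.
\end{lemma}
\begin{proof}
Diagonals act injectively on $Z$, so $\varphi y=\varphi y_1$ implies $\alpha y=\alpha y_1$. Given $y'\in Y'(M)$, choose $y\in Y(M^\F)$ with $\varphi y=dy'$. The two images of $y$ in $Y((M^\F)^\F)$ are identified by $\varphi$, hence by $\alpha$. Since (D2) holds in $\Set$, we have $\alpha y=dz$ for a unique $z\in Z(M)$, and any extension must send $y'$ to $z$. Passing to a common reduced power shows that $z$ does not depend on the choices. Naturality follows because $u^\F y$ is a valid choice for $uy'$.
\end{proof}

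For accessible $Y$, the category of all maps $Y\to X$ with $X\in\LL^+$ is essentially small and has $\kappa$-small limits. It therefore receives an initial functor from a $\kappa$-codirected poset \cite[Theorem~1.5, Remark~1.21]{AR}. We call the resulting cone $(\beta_i:Y\to X_i)$ the \emph{canonical cone} of $Y$, and put $\widehat Y:=\lim X_i$.

\begin{lemma}\label{surj}
If every object of $\LL^+$ has enough clopens, then $Y\to\widehat Y$ is locally surjective for every accessible $Y$.
\end{lemma}
\begin{proof}
An element $(x_i)$ of $\widehat Y(M)$ extends to a compatible family indexed by all maps from $Y$ to objects of $\LL^+$. Hence $x_i$ lies in every clopen subfunctor of $X_i$ containing $\im\beta_i$. As $\im\beta_i$ has a generic element, $x_i\in\overline{\im\beta_i}$. Now apply Lemma \ref{compact}(2).
\end{proof}

\subsection{Functors on weakly definable categories}
In this subsection $\D$ is an accessible, weakly $\kappa$-definable subcategory of $\K$. Write an object $R\in\D$ as a $\kappa$-directed colimit of $\kappa$-presentable objects $K_i$ of $\K$. Then
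\begin{equation}\label{pro}
\D(R,-)=\lim Y_i,\qquad\text{where }Y_i:=\K(K_i,-)|_\D\in\D^+.
\end{equation}

\begin{lemma}\label{enough}
Every $Z\in\D^+$ has enough clopens.
\end{lemma}
\begin{proof}
Let $z\in Z(R)$. By \eqref{pro} and Lemma \ref{compact}(4), the corresponding map $\D(R,-)\to Z$ equals $\zeta\pi_j$ for some $\zeta:Y_j\to Z$. The subfunctors $\im(\zeta\pi_{ij})$ belong to $\D^+$, so they are clopen. Their intersection is $\cl z$ by Lemma \ref{compact}(1).
\end{proof}

\begin{lemma}\label{separate}
Let $Y:\D\to\Set$ be accessible.
\begin{enumerate}
\item If $Y$ is discrete, then it embeds in an object of $\D^+$.
\item If $\kappa>\aleph_0$, then $Y\to\widehat Y$ is a local isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q:\D(R,-)\to Y$ be given by a generic element, let $\theta\subseteq\D(R,-)^2$ be its kernel pair, and use the notation \eqref{pro}. The closure $\overline\theta$ consists of the pairs $(u,v)$ with $dqu=dqv$ for some filter. It is an equivalence relation, because any two reduced powers map to a third.

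Call $(i,U)$ an \emph{entourage} if $U\subseteq Y_i^2$ is clopen and contains the image of $\theta$. Put $(i',U')\geq(i,U)$ if $i'\geq i$ and $U'$ maps into $U$. The entourages form a $\kappa$-directed poset. The functor $\theta$ is accessible, so it has a generic element. By Lemma \ref{enough} and Lemma \ref{compact}(2), the limit of the relations $U$ over all entourages is $\overline\theta$.

Suppose we have any $\kappa$-codirected system of clopen relations $U\subseteq Y_i^2$, lying over \eqref{pro}, whose limit is an equivalence relation. Apply Lemma \ref{compact}(3) to the three diagrams formed by the functors
\[Y_i,\qquad U,\qquad\{(x,y,z)\in Y_i^3:(x,y),(y,z)\in U\}.\]
This gives the following.
\begin{itemize}
\item[$(*)$] For each $(i,U)$ in the system there is $(i',U')\geq(i,U)$ in the system such that the diagonal of $Y_{i'}$, the converse of $U'$, and $U'\circ U'$ all map into $U$.
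\end{itemize}

(1) Here $\theta$ is clopen, so $\theta=\overline\theta$ is the intersection of the preimages of the entourages in $\D(R,-)^2$. By Lemma \ref{compact}(3) it is the preimage of a single entourage $(j,U)$. For $i\geq j$ let $U_i\subseteq Y_i^2$ be the preimage of $U$. The limit of the $U_i$ is $\theta$, so by $(*)$ some $U_i$ is an equivalence relation. Then $Y\cong\D(R,-)/\theta$ embeds in $Y_i/U_i\in\D^+$.

(2) Local surjectivity follows from Lemmas \ref{enough} and \ref{surj}. Let $(u,v)\notin\overline\theta$. We must separate $qu$ from $qv$ by a map into an object of $\D^+$. Choose an entourage $(i_0,U_0)$ that does not contain the image of $(u,v)$, and iterate $(*)$ to obtain entourages $(i_n,U_n)$ for $n<\omega$. Since $\kappa>\aleph_0$, both $Z:=\lim_nY_{i_n}$ and $U:=\lim_nU_n$ belong to $\D^+$. By construction $U$ is an equivalence relation on $Z$ containing the image of $\theta$. The induced map $Y\to Z/U$ separates $qu$ from $qv$.
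\end{proof}

\begin{cor}\label{necessary}
For $\kappa=\aleph_0$, the category $\D$ satisfies \textup{(D4)}, and each $T(A)$ is algebraic.
\end{cor}
\begin{proof}
Use \eqref{pro} with $R=A$. The kernel pairs of the maps $\pi_i:\D(A,-)\to Y_i$ are clopen congruences, and they separate morphisms. This is (D4)(a).

For clopen $\theta$, the functor $X=\D(A,-)/\theta$ embeds in some $Z\in\D^+$. The closure of $\langle x\rangle$ in $X$ is the intersection of $X$ with its closure in $Z$. So $X$ has enough clopens by Lemma \ref{enough}, and (D4)(b) follows from Lemma \ref{lattice}.

Finally, suppose that $g$ lies in every clopen subfunctor of $\D(A,-)$ containing $f$. Then $\pi_ig\in\cl{\pi_if}$ for all $i$ by Lemma \ref{enough}, and $g\in\cl f$ by Lemma \ref{compact}(2). Hence $T(A)$ is algebraic.
\end{proof}

\section{The characterization and the duality}
\subsection{Interpolation}
Let $\LL$ satisfy (D1). Choose $\lambda\geq\kappa$ such that $\LL$ is $\lambda$-accessible, and let $\C$ be a small full subcategory representing the $\lambda$-presentable objects. Let $\D\subseteq(\C^{op},\Set)$ consist of the $\kappa$-directed colimits of representables. It is the free completion of $\C$ under $\kappa$-directed colimits; it is $\kappa$-accessible and closed under such colimits of presheaves \cite[Lemma~2.24, Theorem~2.26]{AR}.

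The restricted Yoneda embedding $EM:=\LL(-,M)|_\C$ is fully faithful, preserves products and $\lambda$-directed colimits, and takes values in $\D$. It has a left adjoint $H:\D\to\LL$, given by $H(\colim Ec_i)=\colim c_i$. We identify $HE$ with the identity. Put $G:=EH$ and let $\eta:1\to G$ be the unit. Then $H\eta$ is invertible and $G\eta=\eta G$.

\begin{lemma}\label{reflection}
The category $\D$ is closed under products of presheaves, and $H$ preserves products.
\end{lemma}
\begin{proof}
Let $N_i=\colim_jEc_{ij}$. Distributivity in $\Set$ gives $\prod_iN_i=\colim_fE(\prod_ic_{if(i)})$, which lies in $\D$. Its image under $H$ is $\colim_f\prod_ic_{if(i)}$, and this is $\prod_iHN_i$ by distributivity in $\LL$.
\end{proof}

Thus $\D$ is accessible and weakly $\kappa$-definable, and $H$ preserves reduced products. For a $\kappa$-directed diagram $(M_i)$ in $\LL$, put $N:=\colim EM_i$ in $\D$. Then $HN=\colim M_i$, and for $Z\in\D^+$
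\begin{equation}\label{comparison}
\text{the comparison map }\colim ZE(M_i)\to ZE(\colim M_i)\text{ is }Z\eta_N.
\end{equation}
In particular, if $Z\eta$ is invertible then $ZE\in\LL^+$ and $Z\cong(ZE)H$. The following lemma provides approximate inverses to $Z\eta$.

\begin{lemma}\label{interpolate}
Let $X:\LL\to\Set$ be accessible and $Y:=XH$. Let $(Z_i,\pi_{ij})$ be a $\kappa$-codirected diagram in $\D^+$ with limit $Z_\infty$, and let $\varphi:Y\to Z_\infty$ be a local isomorphism. For every $j$ there are $i\geq j$ and $\rho:Z_iG\to Z_j$ such that
\[\rho\circ Z_i\eta=\pi_{ij}\qquad\text{and}\qquad Z_j\eta\circ\rho=\pi_{ij}G.\]
\end{lemma}
\begin{proof}
The functor $G$ inverts $(\eta_N)^\F:N^\F\to(GN)^\F$, because $H$ does. Put
\[\gamma:=G((\eta_N)^\F)^{-1}\circ\eta_{(GN)^\F}:(GN)^\F\to G(N^\F).\]
Naturality and $G\eta=\eta G$ give $\gamma\circ d_{GN}=G(d_N)$. Applying $\gamma$ to the witnesses that $\varphi$ is a local isomorphism at $GN$, we see that $\varphi G:YG\to Z_\infty G$ is a local isomorphism. Since $Y\eta$ is invertible, so is
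\[\psi:=\varphi G\circ Y\eta=Z_\infty\eta\circ\varphi:Y\to Z_\infty G=\lim Z_iG\]
a local isomorphism.

By Lemma \ref{extend}, $\pi_j\varphi$ extends along $\psi$. The functors $Z_iG$ are accessible and preserve products. So by Lemma \ref{compact}(4) the extension has the form $\rho'\circ\pi_kG$ for some $k\geq j$ and $\rho':Z_kG\to Z_j$.

The two maps $\rho'\circ Z_k\eta$ and $\pi_{kj}$ from $Z_k$ to $Z_j$ agree after composition with $\pi_k\varphi$. By uniqueness in Lemma \ref{extend} they agree after composition with $\pi_k$. The diagonal of $Z_j$ is clopen, so by Lemma \ref{compact}(3) they agree after composition with some $\pi_{ik}$. Then $\rho:=\rho'\circ\pi_{ik}G$ satisfies the first equation. The second follows from it:
\[Z_j\eta_N\circ\rho_N=\rho_{GN}\circ Z_iG\eta_N=\rho_{GN}\circ Z_i\eta_{GN}=(\pi_{ij})_{GN}.\qedhere\]
\end{proof}

\subsection{Constructing interpretation functors}
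We keep the notation above, and consider two properties of $\LL$.
\begin{itemize}
\item[(A)] The functors in $\LL^+$ are jointly faithful.
\item[(B)] Every object of $\LL^+$ has enough clopens.
\end{itemize}

\begin{pro}\label{uncountable}
For $\kappa>\aleph_0$, axioms \textup{(D1)} and \textup{(D2)} imply \textup{(A)} and \textup{(B)}.
\end{pro}
\begin{proof}
Fix $A\in\LL$ and put $Y:=\LL(A,H-)$. We claim that every map from $Y$ to an object of $\D^+$ factors through $X'H$ for some $X'\in\LL^+$.

Such a map factors through a member $Z_{i_0}$ of the canonical cone of $Y$. By Lemma \ref{separate}(2), Lemma \ref{interpolate} applies to that cone. Iterating it gives indices $i_0\leq i_1\leq\cdots$ and maps $\rho_n:Z_{i_{n+1}}G\to Z_{i_n}$. The two equations of the lemma say that in the tower
\[\cdots\longrightarrow Z_{i_2}G\xrightarrow{\ \rho_1\ }Z_{i_1}\xrightarrow{Z_{i_1}\eta}Z_{i_1}G\xrightarrow{\ \rho_0\ }Z_{i_0}\]
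the composites of consecutive arrows are the transition maps of the towers $(Z_{i_n})$ and $(Z_{i_n}G)$. Hence $Z:=\lim_nZ_{i_n}$ has $Z\eta$ invertible. Since $\kappa>\aleph_0$, we have $Z\in\D^+$. By \eqref{comparison}, $X':=ZE$ proves the claim.

(A) Suppose that $X'(f)=X'(g)$ for all $X'\in\LL^+$, where $f,g:A\to M$. Regard $f,g$ as elements of $Y(EM)$. A map $Y\to X'H$ restricts along $E$ to a map $\LL(A,-)\to X'$, which identifies $f$ and $g$ by the Yoneda lemma. By the claim, $f$ and $g$ have the same image in $\widehat Y$. So $df=dg$ in $Y((EM)^\F)=\LL(A,M^\F)$ for some $\F$, and $f=g$ by (D2).

(B) Let $X\in\LL^+$ and $x\in X(A)$. Suppose that $w\in X(M)$ lies in every clopen subfunctor containing $x$. The element $x$ induces $\xi:Y\to XH$, and $XH\in\D^+$. Let $Z\subseteq XH$ be clopen with $\im\xi\subseteq Z$. By the claim, $Y\to Z$ factors through some $X'H$. Restricting along $E$ gives
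\[\LL(A,-)\to X'\to ZE\subseteq X.\]
The image of $X'$ in $X$ is clopen and contains $x$, so it contains $w$. Thus $w\in Z(EM)$ for every such $Z$. Since $Y$ has a generic element, Lemma \ref{enough} gives $w\in\overline{\im\xi}(EM)$. This means that $ux=dw$ for some $u\in Y((EM)^\F)=\LL(A,M^\F)$, that is, $w\in\cl x$.
\end{proof}

For $\kappa=\aleph_0$ countable limits lead out of $\D^+$. We use (D4) instead, to stop after one interpolation.

\begin{pro}\label{finitary}
For $\kappa=\aleph_0$, axioms \textup{(D1)} and \textup{(D4)} imply \textup{(A)} and \textup{(B)}.
\end{pro}
\begin{proof}
By (D4)(b) and Lemma \ref{lattice}, every accessible discrete functor on $\LL$ has enough clopens. This gives (B). In view of (D4)(a), for (A) it suffices to embed each accessible discrete $X$ in an object of $\LL^+$.

The functor $Y:=XH$ is accessible and discrete, so $Y\subseteq Z_0$ for some $Z_0\in\D^+$ by Lemma \ref{separate}(1). By Lemma \ref{enough}, the clopen subfunctors of $Z_0$ containing $Y$ have intersection $\overline Y$. The inclusion $Y\to\overline Y$ is a local isomorphism. Lemma \ref{interpolate} therefore gives a clopen $\iota:Z\hookrightarrow Z_0$ containing $Y$, and $\rho:ZG\to Z_0$, with
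\[\rho\circ Z\eta=\iota\qquad\text{and}\qquad Z_0\eta\circ\rho=\iota G.\]
Consequently both $Z\eta$ and $\rho$ are injective.

By \eqref{comparison}, the accessible functor $W:=ZE$ is discrete, so it has enough clopens. It contains $X=YE$, which has a generic element. Hence the closure $\overline X$ in $W$ is the intersection of the clopen subfunctors $U\subseteq W$ containing $X$.

We check that $\rho:WH=ZG\to Z_0$ maps $\overline XH$ into $Z$. Since $Y\eta$ is invertible, every element of $XH=YG$ has the form $(Z\eta)y$ with $y\in Y$, and $\rho$ sends it to $y\in Z$. If $w\in\overline X(HN)$, then $dw\in XH(N^\F)$ for some $\F$. So $d\rho w\in Z(N^\F)$, and $\rho w\in Z(N)$ because $Z$ is closed.

Lemma \ref{compact}(3), applied to the functors $UH$, now yields a clopen $U\subseteq W$ containing $X$ with $\rho(UH)\subseteq Z$. We show that $U\in\LL^+$. Let $M=\colim M_i$ be a directed colimit in $\LL$, let $N:=\colim EM_i$, and let $w\in U(M)=UH(N)$. Put $z:=\rho w\in Z(N)$. Then $\rho((Z\eta)z)=z=\rho w$, so $w=(Z\eta)z$. By \eqref{comparison}, $w$ comes from some $W(M_i)$. As $U$ is clopen, $w$ comes from some $U(M_j)$. Thus $\colim U(M_i)\to U(M)$ is surjective, and it is injective because $W$ is discrete.
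\end{proof}

\subsection{Proof of the main theorem}
For $M\in\LL$ let $\ev_M:\LL^+\to\Set$ be evaluation at $M$. It belongs to the locally $\kappa$-presentable category $\Lex_\kappa(\LL^+,\Set)$ of functors preserving $\kappa$-small limits. The $\kappa$-presentable objects of that category are the representables \cite[Theorem~1.46]{AR}.

\begin{theorem}\label{weak}
A category $\LL$ is accessible and weakly $\kappa$-definable if and only if it satisfies \textup{(D1)}, \textup{(D2)} and, when $\kappa=\aleph_0$, \textup{(D4)}. In this case $\ev:\LL\to\Lex_\kappa(\LL^+,\Set)$ is a full embedding preserving products and $\kappa$-directed colimits.
\end{theorem}
\begin{proof}
Necessity is Proposition \ref{purity} together with Corollary \ref{necessary}.

Conversely, (A) and (B) hold by Proposition \ref{uncountable} or Proposition \ref{finitary}. The functor $\ev$ preserves products and $\kappa$-directed colimits by the definition of $\LL^+$. For $Y=\LL(A,-)$, the set $\widehat Y(M)$ is the set of natural transformations $\ev_A\to\ev_M$, and $\varphi:Y\to\widehat Y$ is the action of $\ev$ on morphisms. It is injective by (A).

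Let $x\in\widehat Y(M)$. By (B) and Lemma \ref{surj} there is $u:A\to M^\F$ with $\varphi u=dx$. The morphisms $d_{M^\F}u$ and $(d_M)^\F u$ have the same image under $\varphi$, so they are equal. By (D2), $u=d_Mf$ for some $f:A\to M$. Then $d\varphi f=dx$. Diagonals act injectively on $\widehat Y$, which is a limit of objects of $\LL^+$, so $\varphi f=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A $\kappa$-definable category is accessible and weakly $\kappa$-definable, so it satisfies the axioms by Theorem \ref{weak} and Proposition \ref{purity}. Conversely, the axioms other than (D3) make $\LL$ weakly $\kappa$-definable by Theorem \ref{weak}. Then (D3) makes it $\kappa$-definable by Proposition \ref{purity}.
\end{proof}

Axioms (D1)--(D3) for $\aleph_0$ imply the same axioms for $\aleph_1$. So the failure of (D4) costs only one cardinal.

\begin{cor}
A category satisfying \textup{(D1)--(D3)} for $\aleph_0$ is $\aleph_1$-definable.
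\end{cor}

Recall that a Barr-exact category is \emph{$\kappa$-exact} if it has $\kappa$-small limits and its regular epimorphisms are stable under $\kappa$-small products. A functor is \emph{$\kappa$-regular} if it preserves $\kappa$-small limits and regular epimorphisms. Let $\EX_\kappa$ be the resulting $2$-category of small $\kappa$-exact categories. Makkai's theorem \cite[Theorem~5.1]{MakInf} states that for $\B\in\EX_\kappa$ the evaluation functor $\B\to\Reg_\kappa(\B,\Set)^+$ is an equivalence.

\begin{theorem}\label{duality}
Let $\DEF_\kappa$ be the $2$-category whose objects are the categories satisfying \textup{(D1)--(D3)}, and also \textup{(D4)} when $\kappa=\aleph_0$. Its $1$-morphisms are the functors preserving products and $\kappa$-directed colimits, and its $2$-morphisms are the natural transformations. There is a biequivalence
\[\Reg_\kappa(-,\Set):\EX_\kappa^{op}\leftrightarrows\DEF_\kappa:(-)^+.\]
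\end{theorem}
This also follows by combining Theorem \ref{main} with \cite{LT}. We include a direct argument.
\begin{proof}
The category $\Reg_\kappa(\B,\Set)$ is the injectivity class in $\Lex_\kappa(\B,\Set)$ given by the maps of representables induced by regular epimorphisms. So it lies in $\DEF_\kappa$. The category $\LL^+$ is $\kappa$-exact, with the pointwise surjections as its regular epimorphisms. Both $2$-functors act by precomposition, and the evaluation functors are natural. By Makkai's theorem and Theorem \ref{weak}, it remains to show that every $\kappa$-regular $P:\LL^+\to\Set$ is isomorphic to some $\ev_M$. By Proposition \ref{purity} it suffices to find a $\kappa$-pure morphism $e:P\to\ev_R$.

Write $P$ as a $\kappa$-directed colimit of representables $\LL^+(X_i,-)$. Choose generic $r_i\in X_i(R_i)$ and put $R:=\prod_\F R_i$ for the tail filter. The element $\{r_i\}\in\lim X_i(R)$ from the proof of Lemma \ref{compact} defines $e:P\to\ev_R$.

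For purity, let $g:X'\to X$ be a morphism of $\LL^+$, and let $x\in P(X)$ be such that $ex$ lies in $U(R)$, where $U:=\im g$. We must lift $x$ to $P(X')$. Represent $x$ by $\alpha:X_j\to X$. Then $ex=[\alpha\pi_{ij}r_i]$, so some $\alpha\pi_{ij}$ factors through the clopen $U$. Hence $x\in P(U)$, and $P(X')\to P(U)$ is surjective.
\end{proof}

\section{The additive case}
In this section $\kappa=\aleph_0$.

\subsection{Definable additive categories}
Recall that an additive category is \emph{definable} if it is equivalent to a full subcategory of the category of modules over a small preadditive category that is closed under products, directed colimits and pure submodules \cite{Pre}.

\begin{theorem}\label{additive}
An additive category $\LL$ is a definable additive category if and only if it satisfies \textup{(D1)--(D3)} and the lattice $T(A)$ is algebraic for every object $A$.
\end{theorem}
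\begin{proof}
Necessity follows from Theorem \ref{main} and Corollary \ref{necessary}.

For sufficiency, note that a product-preserving functor $\LL\to\Set$ lifts uniquely to an additive functor $\LL\to\Ab$, and that natural transformations between such functors are additive. In particular their product-preserving subfunctors consist of subgroups. So clopen congruences $\theta$ on $A$ correspond to clopen subfunctors $S\subseteq\LL(A,-)$, where $f\mathrel\theta g$ means $f-g\in S$.

By Lemma \ref{lattice}, every closed subfunctor of $\LL(A,-)$ is an intersection of clopen ones. The zero subfunctor is closed by (D2), which gives (D4)(a). The closed, respectively clopen, subfunctors of $\LL(A,-)/\theta$ correspond to those of $\LL(A,-)$ containing $S$. If a closed $P\supseteq S$ is written as an intersection of clopens, each of them contains $S$. This gives (D4)(b).

By Theorem \ref{weak}, evaluation is a full embedding of $\LL$ in the category of additive functors $\LL^+\to\Ab$, and it preserves products and directed colimits. Its replete image is closed under pure submodules by Proposition \ref{purity}.
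\end{proof}

\subsection{Additivity is needed}
In general the lattices $T(A,\theta)$ cannot be replaced by the lattices $T(A)$, even in the presence of (D4)(a).

\begin{example}\label{fuzzy}
An object of $\LL$ is a set $M$ with a function $q:M\to[0,1]$ and binary relations $Q_s$, for rational $s>0$, such that $\inf q=0$ and
\[q(x)+q(y)<s\ \Longrightarrow\ Q_s(x,y)\ \Longrightarrow\ q(y)\leq s+q(x).\]
Morphisms preserve the $Q_s$ and do not increase $q$.

Encoding $q$ by the predicates $q(x)\leq t$ for rational $t$ exhibits $\LL$ as a small-injectivity class of relational structures, so it is accessible. Products and directed colimits are those of the underlying $Q$-structures, with $q$ given by suprema and infima respectively. Thus (D1) holds, and $q[x_i]=\limsup_\F q(x_i)$. Diagonals preserve $q$ exactly, so (D2) holds as it does for $Q$-structures. Given a reduced idempotent, split it as a map of $Q$-structures by $(e,s)$ and restrict $q$ along $e$. Then $s$ does not increase $q$, which also forces $\inf q=0$ on the domain of $e$. This gives (D3). The underlying-set functor $X$ is faithful and lies in $\LL^+$, which gives (D4)(a).

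We show that $T(A)$ is algebraic. Let $f:A\to B$, and write it as a directed colimit of homomorphisms $f_i:A_i\to B_i$ of finitely presentable $Q$-structures. The morphisms out of $A$ whose restriction to $A_i$ extends along $f_i$ form a clopen subfunctor containing $f$. Suppose that $g:A\to M$ lies in all of these. As in the proof of Proposition \ref{purity}, the extensions assemble into a homomorphism of $Q$-structures $h:B\to M^\F$ with $hf=dg$. Let $b\in B$, let $s>q(b)$ be rational, and let $\varepsilon>0$. Choose $a\in A$ with $q(a)<\min(\varepsilon,s-q(b))$. Then $Q_s(fa,b)$ holds, hence so does $Q_s(dga,hb)$, and $q(hb)\leq s+\varepsilon$. So $h$ is a morphism of $\LL$ and $g\in\cl f$.

Nevertheless $\LL$ is not definable. By Lemmas \ref{lattice} and \ref{enough}, it is enough to show that the closed subfunctor $P:=\{x:q(x)=0\}$ of $X$ is not an intersection of clopens. Let $N$ be $[0,1]$ with $q$ the identity and with $Q_s(x,y)$ meaning $y\leq x+s$. For every object $M$, the function $q:M\to N$ is a morphism. Let $U\supseteq P$ be clopen, and let $\F$ be the cofinite filter on $\omega$.

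If $t_n\in U(N)$ and $t_n\to t$, then $t=q[t_n]\in U(N)$. So $U(N)$ is a closed subset of $[0,1]$, and it contains $0$. For positive $\varepsilon_n\to0$, the map $x\mapsto[\min(x+\varepsilon_n,1)]$ is a morphism $N\to N^\F$. So $t\in U(N)$ implies $\min(t+\varepsilon_n,1)\in U(N)$ for large $n$. Therefore $U(N)$ contains a right neighbourhood of each of its points, and $U(N)=[0,1]$. But $P(N)=\{0\}$.
\end{example}

\section{Examples}
\subsection{The role of the axioms}
The lattice $[0,1]$ satisfies (D1) for $\kappa=\aleph_0$ \cite[Example~2.3.7]{KR}. In a complete lattice $M^\F=M$, so (D2), (D3) and (D4)(a) are trivial. Since $T(0)=[0,1]$ is not algebraic, (D4)(b) cannot be omitted. The next example shows the same for (D4)(a).

\begin{example}
Let $\kappa=\aleph_0$ and consider the category of Banach spaces and linear contractions. It is locally $\aleph_1$-presentable \cite[Example~1.48]{AR}. The distributivity morphism is an isometry with dense image, so (D1) holds. The space $M^\F$ consists of bounded families, with norm $\limsup_\F\|x_i\|$, modulo those of norm zero. An element $x=[x_i]$ is equalized by the two maps in (D2) exactly when $\lim_\F\|x-dx_i\|=0$. As $d$ is an isometry and $M$ is complete, (D2) holds.

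Let $p:N\to N^\F$ be a reduced idempotent. Put $\delta(y):=\|py-dy\|$ and $M:=\ker(p-d)$. If $py=[y_i]$, then $\limsup_\F\|y_i-y\|=\delta(y)$ and $\lim_\F\delta(y_i)=0$. So if $\delta(y)<\varepsilon$, there is $y'$ with $\|y'-y\|<\varepsilon$ and $\delta(y')<\varepsilon/2$. Iterating, we find a point of $M$ within $2\varepsilon$ of $y$. Applied to the $y_i$, this shows that $p$ factors through the isometric subspace $M^\F$. Hence (D3) holds.

Let $\theta$ be a clopen congruence on $A$ and let $u,v:A\to M$. Put $u_t:=(1-t)u+tv$. If $t_n\to t$, then $[u_{t_n}]=du_t$ for the cofinite filter, so $u_{t_n}\mathrel\theta u_t$ for large $n$. As $[0,1]$ is connected, $u\mathrel\theta v$. Thus every clopen congruence is total, so (D4)(b) holds trivially and (D4)(a) fails.
\end{example}

The following example shows that (D3) is needed. For $\kappa=\aleph_0$ it answers \cite[Questions~2.3.6(1)]{KR}.

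\begin{example}\label{chain}
For any $\kappa$, let $\LL$ consist of the sets with a binary relation that admit a homomorphism from $(\kappa,<)$. It is a small-injectivity class, closed under products and $\kappa$-directed colimits. By Theorem \ref{weak} it satisfies all the axioms except possibly (D3).

Let $M$ be the disjoint union of the structures $(\alpha,<)$ for $\alpha<\kappa$. Then $M\notin\LL$. For the tail filter $\F$ on $\kappa$, however, $M^\F\in\LL$: send $\beta$ to the class of the family whose $\alpha$th entry, for $\alpha>\beta$, is the element $\beta$ of the $\alpha$th summand. Since $d_M$ is $\kappa$-pure, $\LL$ is not closed under $\kappa$-pure subobjects. By Corollary \ref{independent}, it is weakly $\kappa$-definable but is not equivalent to any $\kappa$-definable category.
\end{example}

\begin{example}
For any $\kappa$, axioms (D1) and (D3) do not imply (D2). Let $\LL$ be the category of sets $M$ with a relation $R_M\subseteq M^\kappa$ containing all eventually constant sequences. It is a small-injectivity class of $\kappa$-ary relational structures. Products are computed coordinatewise, and the relation on a $\kappa$-directed colimit is the union of the images of the relations. So (D1) holds.

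Let $p:N\to N^\F$ be a reduced idempotent. Split it in $\Set$ by $M\subseteq N$ and $s$, and put $R_M:=R_N\cap M^\kappa$. For $r\in R_N$, the sequence $pr$ is represented by sequences $r_i\in R_N$, and for each $\alpha$ we have $r_i(\alpha)\in M$ for almost all $i$. Whenever $r_i(0)\in M$ and $r_i$ leaves $M$, replace its entries from the first such place onwards by $r_i(0)$. The new sequences lie in $R_M$, and they represent $sr$ because $\F$ is $\kappa$-complete. This proves (D3).

Now let $M=\{0,1\}$ carry only the eventually constant sequences, and let $\F$ be the tail filter on $\kappa$. By truncation, $d$ sends every sequence into $R_{M^\F}$. So $d$ is also a morphism from $\{0,1\}$ with the full relation, and this morphism does not factor through $d_M$. Hence (D2) fails.
\end{example}

\subsection{Complete definable categories}
The second of \cite[Questions~2.3.6]{KR} asks whether a complete definable category must be locally finitely presentable. An elementary example settles it.

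\begin{example}\label{divisible}
The divisible groups form a definable subcategory of $\Ab$. It is coreflective, hence complete. The directed systems
\[\mathbb Q\to\mathbb Q/\mathbb Z\to\mathbb Q/\tfrac1{2!}\mathbb Z\to\mathbb Q/\tfrac1{3!}\mathbb Z\to\cdots\qquad\text{and}\qquad\mathbb Z(p^\infty)\xrightarrow{\,p\,}\mathbb Z(p^\infty)\xrightarrow{\,p\,}\cdots\]
have colimit $0$, although no finite composite in them is zero. So neither $\mathbb Q$ nor $\mathbb Z(p^\infty)$ is finitely presentable in this category. Every nonzero divisible group has one of these as a retract, so $0$ is the only finitely presentable object.
\end{example}

\section{Future directions}
For $\kappa=\aleph_0$, the categories satisfying (D1)--(D3) include Banach spaces and the structures of Example \ref{fuzzy}. This suggests that they are the categories of models of regular theories in a continuous logic. We have shown only that they are $\aleph_1$-definable.

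Accessibility enters our proofs through generic elements and through the choice of $\C$. We do not know whether it can be weakened to the existence of a small dense subcategory. It would also be natural to seek a version of Theorem \ref{main} over the bases of enrichment considered in \cite{LT}.

\end{document}
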